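\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\ccc}{CC}
\DeclareMathOperator{\cord}{co-ord}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\ver}{vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ZB}{\mathcal{Z}_B}
\newcommand{\coA}{\mathcal{A}'}
\newcommand{\LA}{\mathcal{LA}'}

\begin{document}

\title{A short proof of the order map theorem for lopsided coamoebas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
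Forsg{\aa}rd and Johansson labelled the components of the complement of a
closed lopsided coamoeba by the points of a translated lattice in the interior
of a zonotope. We give a short, self-contained proof of their theorem. One
straight-line retraction shows that every label occurs exactly $g_A$ times,
where $g_A$ is the greatest common divisor of the maximal minors of the exponent
matrix. Surjectivity, and injectivity for $g_A=1$, are both contained in this
count. The same argument applies to the non-closed lopsided coamoeba.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Laurent polynomial
\[
 f(z)=\sum_{k=1}^N c_kz^{\alpha_k},\qquad c_k\in\C^*,
\]
with distinct exponents $\alpha_k\in\Z^n$ and with Newton polytope $\Delta_f$ of
dimension $n$. Recording the logarithms of the moduli of its zeros in $(\C^*)^n$
gives the \emph{amoeba} $\mathcal{A}(f)\subset\R^n$. Recording their arguments
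gives the \emph{coamoeba} $\coA(f)\subset\T^n=(\R/2\pi\Z)^n$. Forsberg, Passare
and Tsikh \cite{FPT} showed that the components of the complement of the amoeba
are distinguished by their \emph{orders}, which are lattice points of
$\Delta_f$. The order is easy to read off at a point where one monomial
outweighs all the others together, a condition which Purbhoo \cite{P} named
lopsidedness.

Forsg{\aa}rd and Johansson \cite{FJ} found counterparts of both notions for
coamoebas. For $\theta\in\T^n$, write
\[
 t_k(\theta)=\frac{c_k}{|c_k|}\,e^{i\langle\alpha_k,\theta\rangle},
 \qquad k=1,\dots,N.
\]
The list of these numbers is \emph{lopsided} if some closed half-plane, bounded
by a line through the origin, contains all of them and contains at least one of
them in its interior.

\begin{definition}[\cite{FJ}]
The \emph{lopsided coamoeba} $\LA(f)$ consists of those $\theta\in\T^n$ at which
the list $t_1(\theta),\dots,t_N(\theta)$ fails to be lopsided. Its closure is
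denoted by $\overline{\LA}(f)$.
\end{definition}

The main theorem of \cite{FJ} provides an order map from the components of the
complement of $\overline{\LA}(f)$ onto the points of a translated lattice in the
interior of a zonotope. The map is bijective when the greatest common divisor
$g_A$ of the maximal minors of the exponent matrix is $1$; see
\cite[Theorem~4.3, Propositions~4.6 and~4.7]{FJ}. That it is $g_A$-to-one in
general is stated without proof in \cite[Remark~4.8]{FJ}. The theorem has been
applied to Euler--Mellin integrals \cite{BFP} and to circuits \cite{F}, but we
know of no proof other than the original one. That proof uses the coamoebas of
trinomials, follows the jumps of the argument across a hyperplane arrangement,
and then treats surjectivity and injectivity separately, by elimination in a
block normal form of the exponent matrix and its dual.

We prove the whole statement, including the $g_A$-to-one property, without these
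tools; see Theorem~\ref{thm:main}. The idea is to count points in place of
components. Over a given order we fix one point of a cube. It is the vector of
arguments of the monomials, up to a common rotation, at exactly $g_A$ points of
$\T^n$. The union of the components of that order retracts onto these points
along line segments. Apart from linear algebra and the notion of connectedness,
we use only that an integer matrix can be diagonalized by unimodular row and
column operations.

Several ingredients are known. The expression of the order as the image of a
point of a cube, and the convexity of the slices of that cube, occur in the
proofs of \cite[Lemma~4.2 and Proposition~4.7]{FJ}. Lemma~\ref{lem:cube}
restates \cite[Proposition~3.7]{FJ}, for which we give a direct proof. For a
hyperplane it is the description of the coamoeba complement as a projected cube,
found in Sheridan \cite[Proposition~2.1]{S} and in Nisse and Sottile
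\cite[Lemma~3.1]{NS}. Linear algebra like that of Lemma~\ref{lem:count}
underlies the related correspondence between strata of toric hyperplane
arrangements and lattice points of half-open zonotopes, see
\cite[Proposition~2.1]{BHPSS}. Our contribution is the shorter route from these
ingredients to the theorem.

Section~\ref{sec:prel} contains the linear algebra. In Section~\ref{sec:lop} we
express lopsidedness in terms of the cube, and we also shorten the comparison
with the ordinary coamoeba. In Section~\ref{sec:order} we prove the theorem and
its version for the non-closed lopsided coamoeba.

\subsection{Notation}
We write $S^c$ for the complement of $S\subset\T^n$, and $\ccc(S)$ for the set of
connected components of $S^c$. Matrices act on row vectors from the right, and
$\one=(1,\dots,1)$. The principal argument $\arg_\pi$ takes values in
$(-\pi,\pi]$, and $\Arg_\pi$ is its componentwise version. Results in the cited
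papers are numbered as in their arXiv versions.

\section{Preliminaries}
\label{sec:prel}

The exponent matrix
\[
 A=\begin{pmatrix}1&\cdots&1\\ \alpha_1&\cdots&\alpha_N\end{pmatrix}
\]
has rank $n+1$. Put $m=N-n-1$, and let $B$ be any \emph{dual matrix} of $A$, that
is, an integer $N\times m$ matrix of rank $m$ with $AB=0$. Comparing dimensions,
we have for $x\in\R^N$ that
\begin{equation}
\label{eq:exact}
 xB=0\iff x=(\psi,\eta)A\ \text{ for a unique }(\psi,\eta)\in\R\times\R^n.
\end{equation}
In particular $\one B=0$, since $\one=(1,0)A$. Let $b_1,\dots,b_N$ be the rows of
$B$, and set
\[
 \gamma=\Arg_\pi(c),\quad \Lambda=(\gamma+2\pi\Z^N)B,\quad
 Q=(-\pi/2,\pi/2)^N,\quad \ZB=\overline{Q}B.
\]
The translated lattice $\Lambda$ is discrete, as $B$ is integral. The zonotope
$\ZB$ satisfies
\begin{equation}
\label{eq:interior}
 \inter(\ZB)=QB.
\end{equation}
Indeed, $QB$ is open because $B$ has rank $m$. Conversely, an interior point $p$
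has $(1+\varepsilon)p\in\overline{Q}B$ for some $\varepsilon>0$, so $p\in QB$.

\begin{definition}
A vector $x\in\R^N$ is a \emph{phase vector} of $\theta\in\T^n$ if, for some
angle $\phi$,
\begin{equation}
\label{eq:phase}
 x\equiv\gamma+(\phi,\theta)A \pmod{2\pi\Z^N}.
\end{equation}
Equivalently, $e^{ix_k}=e^{i\phi}t_k(\theta)$ for all $k$.
\end{definition}

We will often use that if $x$ is a phase vector of $\theta$, then
$x+(\psi,\eta)A$ is a phase vector of $\theta+\eta$.

\begin{lemma}
\label{lem:count}
A vector $x\in\R^N$ is a phase vector of exactly $g_A$ points of\/ $\T^n$ if
$xB\in\Lambda$, and of no point otherwise.
\end{lemma}

\begin{proof}
By \eqref{eq:exact}, the congruence \eqref{eq:phase} is solvable if and only if
$(x-\gamma-2\pi l)B=0$ for some $l\in\Z^N$, which says that $xB\in\Lambda$. The
solutions $(\phi,\theta)$ then form a coset of the kernel of
$A\colon\T^{n+1}\to\T^N$, and each solution is determined by $\theta$. Unimodular
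row and column operations preserve both the cardinality of this kernel and
$g_A$. They bring $A$ to the form $(D\;\;0)$ with $D$ diagonal, and then both
numbers equal $|\det D|$.
\end{proof}

\section{Lopsided coamoebas and the cube}
\label{sec:lop}

Let $\widehat Q$ be the closed cube $\overline Q$ with its vertices removed.
Rotating the half-plane in the definition of lopsidedness to the right
half-plane, we see that
\begin{equation}
\label{eq:lopsided}
 \theta\notin\LA(f)\iff\theta\text{ has a phase vector in }\widehat Q.
\end{equation}
Taking the closure of $\LA(f)$ amounts to replacing $\widehat Q$ by the open cube.

\begin{lemma}
\label{lem:cube}
A point $\theta$ lies outside $\overline{\LA}(f)$ if and only if it has a phase
vector in $Q$.
\end{lemma}

\begin{proof}
The points with a phase vector in $Q$ form an open set. By \eqref{eq:lopsided}
this set misses $\LA(f)$, and hence it misses the closure.

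Conversely, let $\theta\notin\overline{\LA}(f)$. Take a phase vector
$x\in\widehat Q$ and an index $l$ with $|x_l|<\pi/2$. Adding a multiple of $\one$
moves $x$ into $Q$, unless $x_j=-\pi/2$ and $x_k=\pi/2$ for some $j$ and $k$. In
that case put $\eta=\alpha_k-\alpha_j\neq0$. The point $\theta+\varepsilon\eta$
has the phase vector $x'=x+(0,\varepsilon\eta)A$, and for all small
$\varepsilon>0$ the numbers
\[
 x'_l-x'_j,\qquad x'_k-x'_l,\qquad 2\pi-(x'_k-x'_j)=\pi-\varepsilon|\eta|^2
\]
lie in $(0,\pi)$. Thus, at $\theta+\varepsilon\eta$, the points $t_j,t_l,t_k$ cut
the unit circle into three arcs shorter than $\pi$, so no closed semicircle
contains all three. Hence $\theta+\varepsilon\eta\in\LA(f)$ for all small
$\varepsilon>0$, a contradiction.
\end{proof}

This is all that Theorem~\ref{thm:main} requires. Before proving it, we explain
why the components it counts give distinct components for the ordinary
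coamoeba. If $x\in\widehat Q$ satisfies \eqref{eq:phase}, then
\begin{equation}
\label{eq:positive}
 \Re\big(e^{i\phi}f(e^{u+i\theta})\big)
 =\sum_{k=1}^N|c_k|\,e^{\langle\alpha_k,u\rangle}\cos x_k>0
 \quad\text{for all }u\in\R^n,
\end{equation}
so that $\coA(f)\subset\LA(f)$. The next statement is
\cite[Proposition~3.9]{FJ}, where it rests on a long lemma about the coamoebas of
the edges of $\Delta_f$. One can avoid that lemma by looking only at the
vertices.

\begin{proposition}
Distinct components of\/ $\overline{\LA}(f)^c$ lie in distinct components of\/
$\overline{\coA}(f)^c$.
\end{proposition}

\begin{proof}
Suppose that two points of $\overline{\LA}(f)^c$ are joined by a path in the open
set $\overline{\coA}(f)^c$. Lift it to a path $\theta_s\in\R^n$, $0\le s\le1$. The
function $f(e^{u+i\theta_s})$ has no zeros on the convex set $\R^n\times[0,1]$,
so it has a continuous argument $h(u,s)$. For $s=0,1$, let $x^s\in Q$ be a phase
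vector of $\theta_s$, with angle $\phi_s\in\R$. By \eqref{eq:positive} and
continuity in $u$, we may adjust $\phi_s$ by a multiple of $2\pi$ so that
\[
 |\phi_s+h(u,s)|<\pi/2\qquad\text{for all }u\in\R^n,\quad s=0,1.
\]
Put $d=(\phi_1-\phi_0,\theta_1-\theta_0)A$. If $\alpha_k$ is a vertex of
$\Delta_f$, let $u$ tend to infinity along a ray from the origin on which
$\langle\alpha_k-\alpha_j,u\rangle>0$ for all $j\ne k$. Then
$f(z)/(c_kz^{\alpha_k})\to1$ at $z=e^{u+i\theta_s}$, uniformly in $s$. Hence
$h(u,1)-h(u,0)\to\langle\alpha_k,\theta_1-\theta_0\rangle$, which gives
$|d_k|\le\pi$. As $d_k$ is an affine function of $\alpha_k$, this bound extends
from the vertices to all $k$.

Now $d_k\equiv x^1_k-x^0_k\pmod{2\pi}$ and $|x^1_k-x^0_k|<\pi$, so $d=x^1-x^0$.
Therefore $(1-s)x^0+sx^1\in Q$ is a phase vector of $(1-s)\theta_0+s\theta_1$. By
Lemma~\ref{lem:cube}, the two points lie in the same component of
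$\overline{\LA}(f)^c$.
\end{proof}

\section{The order map}
\label{sec:order}

Fix an index $j$. For $\theta\in\overline{\LA}(f)^c$, set
\begin{equation}
\label{eq:v}
 y(\theta)=\Arg_\pi\Big(\frac{t_1(\theta)}{t_j(\theta)},\dots,
 \frac{t_N(\theta)}{t_j(\theta)}\Big),\qquad v(\theta)=y(\theta)B.
\end{equation}
This $v$ is the function $v_{\alpha_j}$ of \cite[Lemma~4.2]{FJ}. There, the
vector multiplied by $B$ is
$y(\theta)+(\gamma_j+\langle\alpha_j,\theta\rangle,-\theta)A$, and the second
term drops out because $AB=0$.

\begin{theorem}[Forsg{\aa}rd--Johansson]
\label{thm:main}
The function $v$ does not depend on $j$, and it is constant on each component
of\/ $\overline{\LA}(f)^c$. It induces a map
\[
 \cord\colon\ccc(\overline{\LA}(f))\to\inter(\ZB)\cap\Lambda
\]
under which every point has exactly $g_A$ preimages. In particular, $\cord$ is
surjective, and it is bijective if $g_A=1$.
\end{theorem}

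\begin{proof}
By Lemma~\ref{lem:cube}, the domain of $v$ is the set $U$ of points having a
phase vector in $Q$. If $x\in Q$ is a phase vector of $\theta$, then
$t_k(\theta)/t_j(\theta)=e^{i(x_k-x_j)}$ with $|x_k-x_j|<\pi$. Hence $y$ is
continuous on $U$, and for every such $x$ we have
\begin{equation}
\label{eq:key}
 y(\theta)-x\in\R\one.
\end{equation}
It follows that $v(\theta)=xB$, in which $j$ does not appear.
Lemma~\ref{lem:count} now gives $v(U)=QB\cap\Lambda$. This set is discrete, so
$v$ is constant on components. In view of \eqref{eq:interior}, it remains to
count the components on which $v$ takes a given value $p\in QB\cap\Lambda$.

Write $p=\xi B$ with $\xi\in Q$. By Lemma~\ref{lem:count}, the points having
$\xi$ as a phase vector form a set $F\subset v^{-1}(p)$ with $g_A$ elements. For
$\theta\in v^{-1}(p)$ we have $(\xi-y(\theta))B=0$, so \eqref{eq:exact} gives
\[
 \xi-y(\theta)=(\psi(\theta),\eta(\theta))A
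\]
with continuous functions $\psi$ and $\eta$. Let $x\in Q$ be any phase vector of
$\theta$. By \eqref{eq:key}, we have $\xi-x=(\psi',\eta(\theta))A$ for some
$\psi'\in\R$. As $Q$ is convex,
\[
 x+s(\xi-x)\in Q\quad\text{is a phase vector of}\quad\theta+s\,\eta(\theta),
 \qquad 0\le s\le1.
\]
Thus a segment in $U$ joins $\theta$ to the point
$r(\theta)=\theta+\eta(\theta)\in F$, and so every component on which $v=p$ meets
$F$. The map $r$ is continuous and $F$ is finite, so $r$ is constant on each such
component. It also fixes each point of $F$, as one sees by taking $x=\xi$.
Hence each such component contains exactly one point of $F$, and there are $g_A$
of them.
\end{proof}

\begin{remark}
The proof inverts the order map. Given $p$, choose any $\xi\in Q$ with $\xi B=p$
and solve \eqref{eq:phase} with $x=\xi$. The solutions are base points, one in
each component of order $p$. For circuits with generic coefficients, base points
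were constructed in \cite[Section~5.1]{FJ}.
\end{remark}

\begin{example}
Take $f(z)=1+z^3+iz^5$ and $B=(2,-5,3)^t$, as in \cite[Example~4.11]{FJ}. Then
$\ZB=[-5\pi,5\pi]$ and $\Lambda=3\pi/2+2\pi\Z$. With $\xi=\frac{p}{10}(1,-1,1)$,
the congruence \eqref{eq:phase} reduces to $3\theta\equiv-p/5$ and
$5\theta\equiv-\pi/2$. The component of order $p$ is therefore the one containing
$\theta=\pi/2-2p/5$.
\end{example}

The proof of Theorem~\ref{thm:main} does not use that $U$ is open, and so it also
covers the non-closed lopsided coamoeba. There, a quotient $t_k/t_j$ may lie on
the branch cut of $\arg_\pi$. We avoid this by dividing by $f$ itself.

\begin{theorem}
\label{thm:nonclosed}
The formula
\[
 v(\theta)=\sum_{k=1}^N\arg_\pi\Big(\frac{t_k(\theta)}{f(e^{i\theta})}\Big)\,b_k
\]
extends $v$ to $\LA(f)^c$. It induces a map
$\ccc(\LA(f))\to\widehat QB\cap\Lambda$ under which every point has exactly $g_A$
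preimages. Here $\widehat QB$ is $\ZB$ with its vertices removed if all rows of
$B$ are nonzero, and $\widehat QB=\ZB$ otherwise.
\end{theorem}

\begin{proof}
Redefine $y$ by $y_k(\theta)=\arg_\pi(t_k(\theta)/f(e^{i\theta}))$. Let
$x\in\widehat Q$ be a phase vector of $\theta$, with angle $\phi$. By
\eqref{eq:positive}, the number $e^{i\phi}f(e^{i\theta})$ is nonzero and has an
argument $\sigma\in(-\pi/2,\pi/2)$. Hence $y_k(\theta)=x_k-\sigma\in(-\pi,\pi)$.
By \eqref{eq:lopsided}, it follows that $y$ is continuous on $\LA(f)^c$ and
satisfies \eqref{eq:key}. In particular $v(\theta)=xB$, so the new $v$ extends the
old one. The set $\widehat Q$ is convex, since only extreme points were removed
from $\overline Q$. The argument following \eqref{eq:key} used nothing else to
find the image of $v$ and to count components, so it applies with $\widehat Q$ and
$\LA(f)^c$ in place of $Q$ and $U$.

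It remains to identify $\widehat QB$. If $b_k=0$, then every point of $\ZB$ has a
preimage in $\overline Q$ with $x_k=0$, so $\widehat QB=\ZB$. Suppose that all rows
are nonzero. If $p=xB$ with $x\in\overline Q$ and $|x_k|<\pi/2$, then
$p\pm\varepsilon b_k\in\ZB$ for small $\varepsilon$, so $p$ is not a vertex.
Conversely, a point of $\ZB$ which is not a vertex is the midpoint of two distinct
points of $\ZB$. It is thus the image of the midpoint of two distinct points of
$\overline Q$, and that midpoint lies in $\widehat Q$.
\end{proof}

When all rows of $B$ are nonzero, this contains \cite[Theorem~4.12]{FJ}. The
statement given there excludes the vertices of $\ZB$ in every case, but they must
be kept when $B$ has a zero row.

\begin{example}
Let $f(z)=1+z_1+z_1^2+z_2$ and $B=(1,-2,1,0)^t$. Then $g_A=1$,
$\ZB=[-2\pi,2\pi]$ and $\Lambda=2\pi\Z$, so that
$(\ZB\setminus\ver(\ZB))\cap\Lambda=\{0\}$. However, $\LA(f)^c$ has three
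components. The origin has order $0$, while the points $(\pi,\pm\pi/2)$ have the
phase vectors $\pm\frac{\pi}{2}(-1,1,-1,0)\in\widehat Q$ and the orders $\mp2\pi$.
\end{example}

\end{document}
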